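\documentclass{article}
\usepackage{amssymb,amsmath}

\title{Cubic maps with isolated non-hexagonal faces have exponentially many Hamilton cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\ep}{\hfill $\square$}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\maketitle

\begin{abstract}
A non-hexagonal face of a cubic map is isolated if it is surrounded by $d$ concentric rings of hexagons, where $d$ is a large absolute constant. We prove that a cubic map on an orientable surface is hamiltonian if it has non-hexagonal faces and all of them are isolated. In fact, it has at least $2^{(1/12-O(1/d))n}$ Hamilton cycles, where $n$ is the number of vertices. The number, sizes and parities of the non-hexagonal faces are arbitrary, and so is the genus. We also show that Grinberg's equation modulo~4 is the only obstruction to prescribing the side of the cycle on which each non-hexagonal face lies.
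\end{abstract}

\section{Introduction}

Tait's conjecture, that all 3-connected cubic planar graphs are hamiltonian, was refuted by Tutte \cite{tutte}, and hamiltonicity is NP-complete in this class \cite{GJT}. The conjecture becomes true under either of two restrictions on the faces, both associated with Barnette. The case of faces of size at most 6 was settled with computer assistance by Kardo\v s \cite{kardos}, after partial results of Goodey \cite{good1,good2}. The case of faces of even size was settled in 2026 by OpenAI \cite{openai}; see \cite{li} for an exposition. Neither result allows odd faces together with large faces, and both are confined to the sphere.

Less is known about the number of Hamilton cycles. The \emph{leapfrog} of a cubic plane graph is the truncation of its dual, and a \emph{fullerene graph} is a 3-connected cubic plane graph with faces of size 5 and 6. Strengthening an existence result of Maru\v si\v c \cite{mar}, Kardo\v s and Mockov\v ciakov\'a obtained the following bound.

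\begin{theorem}[Kardo\v s and Mockov\v ciakov\'a, 2019 \cite{KM}]
If a graph on $n=12k-6$ vertices is the leapfrog of a fullerene graph, then it has at least $2^k$ Hamilton cycles.
\label{th:km}
\end{theorem}

They asked about all fullerene graphs, and suggested that broader classes of cubic planar graphs behave in the same way. Their argument depends on a parity condition and on a global feature of leapfrog graphs: the non-hexagonal faces all belong to a 2-factor made of faces. We show that a purely local hypothesis can replace both, with no need for planarity or for a bound on the face sizes.

A \emph{cubic map} is the dual $G$ of a simplicial triangulation $T$ of a closed connected orientable surface. On the sphere, these are the 3-connected cubic plane graphs. We identify the faces of $G$ with the vertices of $T$. For $k\ge3$, the \emph{$k$-cone} is obtained by gluing $k$ sectors of angle $60^\circ$ of the triangular lattice around a common apex. A face $f$ of size $k$ is \emph{$d$-isolated} if the subcomplex of $T$ induced by the vertices at distance at most $d$ from $f$ is isomorphic to the corresponding subcomplex of the $k$-cone, with $f$ as the apex. So $f$ is surrounded by rings of $k,2k,3k,\dots$ hexagons.

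\medskip
Our main result is

\begin{theorem}
There are absolute constants $d_0$ and $C$ with the following property. Let $G$ be a cubic map on $n$ vertices with at least one non-hexagonal face. If all its non-hexagonal faces are $d$-isolated for some $d\ge d_0$, then $G$ is hamiltonian, and it has at least $2^{(1/12-C/d)n}$ Hamilton cycles.
\label{th:main}
\end{theorem}

As far as we know, even the existence of one Hamilton cycle is new, already on the sphere. The exponent approaches that of Theorem \ref{th:km} as $d$ grows. We also obtain a converse to Grinberg's criterion \cite{grin}.

\begin{theorem}
Let $G$ be as in Theorem \ref{th:main}, and let $Y$ be a set of non-hexagonal faces. Then $G$ has a Hamilton cycle which separates the surface, and for which $Y$ is the set of non-hexagonal faces on one side, if and only if
\begin{equation}
\sum_{f\in Y}(|f|-2)\equiv n-2 \pmod 4.
\label{eq:grin}
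\end{equation}
In that case there are at least $2^{(1/12-C/d)n}$ such cycles.
\label{th:sides}
\end{theorem}

The Goldberg--Coxeter construction with parameters $(k,l)$ retriangulates $T$ by a lattice finer by the factor $\sqrt{k^2+kl+l^2}$; the leapfrog is the case $(1,1)$. It creates only hexagons, and it isolates the old faces when the factor is large. Hence:

\begin{corollary}
There is an absolute constant $D$ such that, for every cubic map $G$ with a non-hexagonal face and all $k,l\ge 0$ with $k^2+kl+l^2\ge D$, the $(k,l)$ Goldberg--Coxeter map of $G$ has exponentially many Hamilton cycles. In particular, this holds after a fixed number of leapfrog transformations.
\end{corollary}

The proof cuts the surface along polygonal walls into regions, each of which looks like a leapfrog graph. This gives a 2-factor, whose cycles are then merged three at a time by switching hexagons.

Merging along a tree of faces comes from Maru\v si\v c \cite{mar} and Glover and Maru\v si\v c \cite{GM}. Its relation to matroid parity appears in \cite{BFFS}. Cutting along paths and repairing a 3-colouring of the faces is the approach of Kardo\v s \cite{kardos}, who has at most twelve non-hexagonal faces to deal with. What we add is a rounding argument which keeps the walls far apart however many such faces there are, a replacement for the theorem of Payan and Sakarovitch \cite{PS} on surfaces, and a way of correcting parity along a handle.

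\section{Preliminaries}

A \emph{3-graph} is a vertex set with a family of triples, possibly repeated. A subfamily is a \emph{hyperforest} if its vertex--triple incidence graph is a forest. It is a \emph{spanning hypertree} if this incidence graph, taken on all the vertices, is a tree. On $2k+1$ vertices, the spanning hypertrees are the hyperforests with $k$ triples. We regard a triangulation as the 3-graph of its faces.

Let $\mathcal P$ be a partition of the vertex set and $Q$ a set of triples. Replace each triple of $Q$ by a triangle, and identify each class of $\mathcal P$ to one vertex. We write $r_{\mathcal P}(Q)$ for the number of edges in a maximal forest of the resulting graph.

\begin{theorem}[Lov\'asz, 1980 \cite{lovasz}; see also \cite{szigeti}]
In a 3-graph on $N$ vertices, the largest size of a hyperforest is the minimum of
$$N-|\mathcal P|+\sum_{Q\in\mathcal Q}\left\lfloor r_{\mathcal P}(Q)/2\right\rfloor$$
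over all partitions $\mathcal P$ of the vertices and $\mathcal Q$ of the triples.
\label{th:lovasz}
\end{theorem}

\begin{lemma}
Let $K$ be a simplicial triangulation of a closed connected surface in which every 3-cycle bounds a face. Suppose that some vertices, called \emph{heavy}, are pairwise at distance at least 3, and that the other vertices, called \emph{light}, have degree at most 6. Let $K'$ be obtained from $K$ by identifying some of the heavy vertices (possibly none) to one vertex. If $K'$ has an odd number of vertices, then it has a spanning hypertree.
\label{l:exist}
\end{lemma}

Proof. Let $K'$ have $N$ vertices, let $\mathcal P,\mathcal Q$ attain the minimum $\nu$ in Theorem \ref{th:lovasz}, and put $m=N-|\mathcal P|$. Call an edge or a face of $K$ \emph{collapsed} if all its vertices lie in one class of $\mathcal P$.

Suppose that the two faces on a non-collapsed edge lie in different classes of $\mathcal Q$, of ranks $r$ and $r'$. The union of these classes has rank at most $r+r'-1$, and $\lfloor (r+r'-1)/2\rfloor\le\lfloor r/2\rfloor+\lfloor r'/2\rfloor$. So we may unite them, and assume that this situation does not occur.

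A \emph{piece} is a maximal set of non-collapsed faces connected through non-collapsed edges. Let $q$ be the number of pieces. Every class of $\mathcal Q$ of odd rank contains a piece, and the ranks sum to at least $|\mathcal P|-1$ by connectivity. Hence
$$2\nu\ge 2m+|\mathcal P|-1-q=N-1+m-q.$$
As $N$ is odd, it is enough to show that $q\le m+1$. We may assume that $q\ge2$.

The edges lying in exactly one face of a given piece are collapsed, and they form an even subgraph. This subgraph contains a cycle of length at least 4. Otherwise it would be an edge-disjoint union of 3-cycles, each bounding a collapsed face. A set of faces is determined up to complement by its boundary modulo 2, so the piece would consist of all the other faces, contrary to $q\ge2$. Choose such a cycle for every piece. It lies within one class of $\mathcal P$.

A non-collapsed face has a non-collapsed edge at each of its vertices. Therefore a piece which contains one face at a vertex contains at least two, and a light vertex lies in at most three pieces. Let $X\in\mathcal P$ contain $\ell$ light vertices and $q_X>0$ of the chosen cycles.

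If $X$ has no heavy vertex, then $4q_X\le3\ell$ and $\ell\ge4$, so $q_X\le\ell-1=|X|-1$. If $X$ has a heavy vertex, we use the fact that each chosen cycle has at least three light vertices. This gives $3q_X\le3\ell$, so again $q_X\le|X|-1$. Summing over $X$ yields $q\le m$. \ep

\bigskip
The next lemma does the counting. For the dual of a cubic plane graph, the same bound can be extracted from Chapuy's openings of unicellular maps \cite{chapuy}.

\begin{lemma}
Consider a 3-graph on $2k+1$ vertices in which every pair of vertices lies in an even number of triples. If it has a spanning hypertree, then it has at least $2^k$ of them.
\label{l:count}
\end{lemma}

Proof. We work over $\mathbb F_2$, with a variable $y_t$ for each triple $t$. Let $A(y)$ be the matrix indexed by all vertices but one, with zero diagonal and with entry $\sum_{t\supset\{u,v\}}y_t$ in position $(u,v)$. By the Pfaffian matrix-tree theorem of Masbaum and Vaintrob \cite{MV}, reduced modulo 2,
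$$p(y):=\operatorname{Pf}A(y)=\sum_S\prod_{t\in S}y_t,$$
where $S$ runs over the spanning hypertrees. The hypothesis says that $A(\mathbf 1+y)=A(y)$. So $p(\mathbf 1+y)=p(y)$ is homogeneous of degree $k$, and $p$ has a zero of multiplicity $k$ at $\mathbf 1$.

It remains to recall why a non-zero multilinear polynomial with a zero of multiplicity at least $k$ at $\mathbf 1$ has at least $2^k$ monomials. Write
$$p=p_0+y_tp_1=(p_0+p_1)+(y_t-1)p_1,$$
where $p_0$ and $p_1$ do not involve $y_t$. Both have multiplicity at least $k-1$ at $\mathbf 1$. If one of them is the zero polynomial, the other has multiplicity at least $k$. Induction on the number of variables finishes the proof. \ep

\begin{lemma}
Colour the faces of a cubic map on $n$ vertices black and white, so that both colours occur at every vertex. If the 2-factor separating the two colours has $c$ cycles, then
$$\sum_{f\text{ black}}(|f|-2)\equiv n-2c\pmod4.$$
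\label{l:grin}
\end{lemma}

Proof. Let there be $b$ black faces, and $e$ edges between two black faces. Exactly $2e$ vertices lie on two black faces, so the sum equals $n-2(b-e)$. The black faces form an orientable surface with Euler characteristic $b-e$ and with $c$ boundary components. Hence $b-e\equiv c\pmod 2$. \ep

\begin{lemma}
Let $A$ be a matrix with exactly two non-zero entries in each column, both in $\{1,-1\}$. Suppose that the graph whose vertices are the rows and whose edges are the columns is connected. Let $b$ be an integer vector with even sum. If $Ay=b$ has a real solution with $\|y\|_\infty\le1$, then it has an integer solution with $\|y\|_\infty\le3$.
\label{l:round}
\end{lemma}

Proof. By connectivity there is a $0/1$ vector $z$ with $Az\equiv b\pmod 2$. The polytope $\{w: Aw=(b-Az)/2,\ \|w\|_\infty\le1\}$ contains $(y-z)/2$; let $w$ be one of its vertices. The columns with $|w_e|<1$ are linearly independent, so each component of the graph they form has at most one cycle. Solving the equations from the leaves inwards, and then around the cycles, shows that $2w$ is integral. The vector $z+2w$ is the required solution. \ep

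\bigskip
From now on $G$ is as in Theorem \ref{th:main}. Let $\Sigma$ be the surface obtained by making every face of $T$ an equilateral triangle of side 1. The vertices of $T$ of degree other than 6 are \emph{singular}, and $\Sigma$ is flat at all other points. Distances are measured in $\Sigma$. The ball of radius $d/2$ around a singular vertex is a ball around the apex of a Euclidean cone of angle at least $\pi$.

\begin{lemma}
Let $r\le d/100$. If $x\in\Sigma$ is at distance at least $r$ from all singular vertices, then the open ball of radius $r$ around $x$ is a Euclidean disc.
\label{l:flat}
\end{lemma}

Proof. In a cone of angle at least $\pi$, a point at distance $s$ from the apex is the centre of a Euclidean disc of radius $s$. This settles the case where $x$ is within $d/4$ of a singular vertex.

Otherwise the exponential map at $x$ is a local isometry on the disc of radius $d/4$. Suppose that it identifies distinct points $p,q$ of norm less than $d/100$. Then there is an orientation-preserving isometry $g$ of the plane with $g(p)=q$ such that $\exp\circ\, g=\exp$ wherever both sides are defined. It preserves the lattice, so it is a translation or a rotation by a multiple of $60^\circ$. A rotation would have its centre within $|p-q|$ of $p$, and $\exp$ would not be locally injective there. So $g$ is a translation, and every point within $d/8$ of $x$ lies on a closed geodesic shorter than $d/50$.

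We can repeat this argument while moving $x$ towards the nearest singular vertex, until the distance is $d/4$. There it contradicts the first paragraph. \ep

\bigskip
Away from the singular vertices, $T$ is locally the triangular lattice, and its vertices fall into three \emph{classes}, the colour classes of its proper 3-colouring. Each class forms a triangular lattice of side $\sqrt3$, its \emph{class lattice}. The triangles of a class lattice are centred at the vertices of the other two classes, and adjacent triangles have centres of different classes.

Classes are only defined locally, but they can be continued along paths. A turn around a singular vertex $v$ preserves the class of $v$, and it exchanges the other two classes if and only if $v$ has odd degree. The lattice of the class of $v$ is, near $v$, a scaled copy of the $\deg(v)$-cone.

A \emph{labelling} is a local bijection from the classes to $\Z/3$. Two labellings differ by a map $t\mapsto\pm t+j$, and we call them \emph{concordant} if the sign is $+$.

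\section{Results}

Proof of Theorems \ref{th:main} and \ref{th:sides}. The necessity of (\ref{eq:grin}) is Lemma \ref{l:grin} with $c=1$, since hexagons contribute $0$ modulo $4$. The construction of Hamilton cycles has five steps. Throughout, $d$ is sufficiently large and all implied constants are absolute.

\medskip
(A slowly varying class.) Put $R=d/1000$. Let $P$ be a maximal set of points of $\Sigma$ which contains the singular vertices and whose points are pairwise at distance at least $R$. Let $\mathcal D$ be a Delaunay triangulation of $\Sigma$ with vertex set $P$. This is a decomposition into Euclidean triangles, each inscribed in an immersed disc with no point of $P$ in its interior. It exists for every finite set containing all the cone points \cite{BS}.

The circumradii are at most $R$ by maximality, and the sides are at least $R$ by separation and Lemma \ref{l:flat}. Hence all altitudes are at least $R/2$. No triangle is glued to itself, as this would create a point of total angle less than $\pi$.

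Choose a class $\kappa_p$ near every $p\in P$, taking the class of $p$ if $p$ is singular. Choose a labelling on each triangle of $\mathcal D$. Let $J$ be the set of edges of $\mathcal D$ along which the labellings of the two triangles are not concordant. A point of $P$ has odd degree in $J$ if and only if it is a singular vertex of odd degree in $T$.

A \emph{cocycle} is a function $\xi:E(\mathcal D)\to\Z/2$ that sums to zero around each triangle. The \emph{coboundary} of a set $X\subseteq P$ is the cocycle equal to 1 on the edges with exactly one end in $X$. We fix a cocycle $\xi$, to be specified in the last step, such that
\begin{equation}
\sum_{e\in J}\xi(e)=0.
\label{eq:xi}
\end{equation}

\begin{claim}
There are affine functions $\varphi_\tau$ on the triangles $\tau$ of $\mathcal D$, with gradients at most $100/R$, such that:
\begin{itemize}
\item[(i)] at each corner $p$, the value $\varphi_\tau(p)$ is an integer congruent modulo 3 to the label of $\kappa_p$;
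\item[(ii)] the increment of $\varphi_\tau$ along each side $e$ is congruent to $\xi(e)$ modulo 2;
\item[(iii)] along a common side, the functions of two triangles differ by a map $t\mapsto\pm t+j$, $j\in\Z$, which induces the change of labelling.
\end{itemize}
\end{claim}

Proof. Direct each edge $e$ and choose a labelling along it. Choose an integer $x_e$ with $|x_e|\le3$ and $x_e\equiv\xi(e)\pmod2$, congruent modulo 3 to the label of the class chosen at the head minus the label of the class chosen at the tail.

For a side $e$ of $\tau$, let $a_{\tau e}$ be the product of two signs. The first is $+$ if $e$ runs anticlockwise around $\tau$, and the second is $+$ if their labellings are concordant. Put $a_{\tau e}=0$ for all other pairs. Then $\sum_ea_{\tau e}x_e$ is divisible by 2 and by 3; call it $6b_\tau$.

The column of $e$ sums to $\pm2$ if $e\in J$, and to $0$ otherwise. Thus $3\sum_\tau b_\tau=\sum_{e\in J}\pm x_e$, which is even by (\ref{eq:xi}). Lemma \ref{l:round}, applied to the real solution $x/6$, gives an integer vector $y$ with $\sum_ea_{\tau e}y_e=b_\tau$ and $|y_e|\le3$.

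The numbers $x'_e=x_e-6y_e$ satisfy the same congruences as the $x_e$. They also satisfy $|x'_e|\le21$ and $\sum_ea_{\tau e}x'_e=0$. So we can take $\varphi_\tau$ to have anticlockwise increments $a_{\tau e}x'_e$ and a suitable integer value at one corner. Its gradient is at most $2\cdot21/(R/2)$. \ep

\medskip
We regard the $\varphi_\tau$ as one continuous function $\varphi$, defined locally up to the maps in (iii). An integer close to a value of $\varphi$ then names a class, independently of the labelling.

\medskip
(Walls.) We round $\varphi$ to an integer in such a way that the jumps occur along well-separated polygons.

\begin{claim}
There is a family of disjoint simple closed polygons in $\Sigma$, called \emph{walls}, and a \emph{distinguished} class in each component of their complement, called a \emph{region}, with the following properties.
\begin{itemize}
\item[(i)] The walls avoid the vertices of $T$ and stay at distance at least $500$ from the singular ones. Their total length is $O(n/d)$.
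\item[(ii)] Their sides are parallel to edges of the class lattices. Every wall has a corner, and all angles are $120^\circ$ or $240^\circ$. Sides have length at least $500$, and non-consecutive sides are at distance at least $500$.
\item[(iii)] Each singular vertex belongs to the distinguished class of its region. The distinguished classes on the two sides of a wall are different.
\item[(iv)] Each edge $e$ of $\mathcal D$ crosses the walls $\xi(e)$ times modulo 2.
\item[(v)] The graph $\mathcal R$, with the regions as vertices and the walls as edges, has no loops or parallel edges.
\end{itemize}
\label{c:walls}
\end{claim}

Proof. Let $Z$ be the set where $\varphi\in\frac12+\Z$, and put $H=R/10^4$ and $L=10^6$. The set $Z$ is at distance at least $50H$ from $P$. By Lemma \ref{l:flat}, the ball of radius $50H$ around any point of $Z$ is a Euclidean disc. Within distance $10H$ of that point, $\varphi$ stays within $1/10$ of a single half-integer.

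Take a maximal subset of $Z$ whose points are pairwise at distance at least $H$; it has $O(n/H^2)$ points. Around each of these \emph{centres} we draw a convex hexagon. Its sides are parallel to edges of the class lattices, and each lies on a line at distance between $2H$ and $3H$ from the centre.

We choose the lines one at a time. Consider the lines chosen earlier for centres within $10H$ of the current centre. We keep the new line at distance at least $L$ from those parallel to it, and from the intersection point of any two of them. There are $O(1)$ such lines, so a set of positions of measure $O(L)$ is excluded from an interval of length $H$. As $H$ is large, the choice is possible.

Off $Z$, let $\mu$ be the integer nearest to $\varphi$. Now take the hexagons in any order, and overwrite $\mu$ inside each of them by one of the two integers next to the half-integer at its centre. Every point of $Z$ is at least $H$ inside some hexagon. So in the end $\mu$ jumps only along sides of hexagons, and only by 1.

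Consider a disc of radius $L/4$ around a point where $\mu$ jumps. At most two side lines of the hexagons that meet this disc pass through it, and they are not parallel. Inside the disc, $\mu$ has been obtained from a constant by successive overwriting on the whole disc, on half-planes, or on one wedge. So it jumps along a line or along the boundary of a single angle.

It follows that the jumps form disjoint simple closed polygons. Their sides have length at least $L/20$, and non-consecutive sides are at least $L/20$ apart. At each corner one of the two angles is $60^\circ$ or $120^\circ$. Each polygon has corners, since it consists of parts of sides of hexagons and no two consecutive parts are collinear.

Cut off every $60^\circ$ angle by changing $\mu$ on an equilateral triangle of side $L/100$. Each polygon is two-sided, as $\Sigma$ is orientable. Add a parallel copy at distance $L/1000$ on each of its sides, and exchange the two values of $\mu$ in the two strips thus formed. Finally, move the sides slightly so that they avoid the vertices of $T$ and are transversal to $\mathcal D$.

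These polygons are the walls, and $\mu$ names the distinguished class. Their total length is $O(H\cdot n/H^2)=O(n/d)$. Properties (i)--(iii) follow. Property (iv) holds because $\mu=\varphi$ on $P$ and $\mu$ jumps by 1 at each wall. Property (v) holds because the parallel copies have replaced each edge of $\mathcal R$ by a path of length 3. \ep

\medskip
(The 2-factor.) We choose a set $M^*$ of edges of $T$ containing exactly one edge of every triangle. Away from the walls, $M^*$ consists of the edges with no end in the distinguished class.

Near a wall, let $\alpha$ and $\gamma$ be the distinguished classes on its two sides, and let $\beta$ be the third class. A vertex of class $\beta$ on the $\alpha$-side contributes its three edges to class $\gamma$. A vertex of class $\beta$ on the $\gamma$-side contributes its three edges to class $\alpha$. This agrees with the first rule further from the wall.

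The edges of $G$ dual to $M^*$ form a perfect matching $M$. Let $F=E(G)\setminus M$. A vertex of $T$ is \emph{solitary} if no edge of $M^*$ meets it; its face is then bounded by a cycle of $F$.

Away from the walls, the solitary vertices are those of the distinguished class. Near a wall, they are the centres of class $\alpha$ of the $\beta$-triangles with all three corners on the $\alpha$-side, and similarly for $\gamma$. So each solitary vertex is associated with one region. We write $U(\Omega)$ for the set associated with a region $\Omega$.

Near a wall, identify the lattice of class $\beta$ with $\Z^2$, with edges $\pm(1,0)$, $\pm(0,1)$, $\pm(1,1)$. By Claim \ref{c:walls}(ii), we can do so in such a way that the vertices on one side form the half-plane $\{(i,j):j\ge0\}$ or the quadrant $\{(i,j):i,j\ge0\}$. We allow one modification, called \emph{shifting a corner}: the origin of a quadrant is reassigned to the other side, and $M^*$ is defined accordingly. In all three cases, the set $W$ of vertices on the first side is an up-set for the coordinatewise order. The claims below hold whichever corners are shifted.

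\begin{claim}
Near a wall, the solitary vertices on the two sides form translates of $W$ and of $\Z^2\setminus W$. Shifting a corner decreases $|U(\Omega)|$ by one for one of the two regions at the wall, and increases it by one for the other.
\label{c:shift}
\end{claim}

Proof. Every triangle of the lattice has a least and a greatest corner. It lies in $W$ if and only if its least corner does, and it avoids $W$ if and only if its greatest corner does. The triangles with centres in a given class are the translates of one triangle. Both statements follow. \ep

\begin{claim}
The cycles of $F$ are the boundaries of the solitary faces, together with one cycle running along each wall.
\label{c:cycles}
\end{claim}

Proof. A vertex of $G$ is a triangle of $T$. Call the corner opposite to its edge in $M^*$ its \emph{owner}. Both edges of $F$ at the vertex lie on the face of the owner. Away from the walls all owners are solitary.

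Near a wall, every owner is the centre of a $\beta$-triangle. A centre of class $\alpha$ owns two vertices of $G$ for each corner of its $\beta$-triangle on the $\alpha$-side, and similarly for $\gamma$. Call a $\beta$-triangle \emph{mixed} if it has corners on both sides. The owners that are not solitary are thus the centres of the mixed triangles.

Such a centre owns a path of $F$ on two or four vertices. A mixed triangle has two edges joining the two sides, and $F$ continues from this path into the paths of the mixed triangles across these two edges. In each of the three forms of $W$, the mixed triangles form a single strip. So they form one closed strip along each wall. \ep

\medskip
(One triangulation for each region.) Let $\Omega$ be a region. Take the triangles of its distinguished class lattice with all three corners in $U(\Omega)$.

In an up-set $W$, the neighbours of a vertex $u$ that lie outside $W$, if there are any, form an arc which contains $u-(1,1)$ and is contained in $\{u-(1,0),u-(1,1),u-(0,1)\}$. The same holds for down-sets with the signs reversed. By Claim \ref{c:shift}, our triangles therefore form a connected surface with one boundary cycle along each wall of $\Omega$. Join each boundary cycle to a new vertex, the \emph{port} of that wall. This gives a simplicial triangulation $K(\Omega)$ of a closed surface. By Claim \ref{c:cycles}, its vertices represent distinct cycles of $F$.

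\begin{claim}
Each face of $K(\Omega)$ corresponds to a hexagonal face of $G$ whose edges lie alternately in $M$ and $F$. Its three edges in $F$ lie on the cycles represented by the three vertices. If the hexagons of two faces, from any regions, have a common vertex, then the two faces belong to the same $K(\Omega)$ and share two vertices.
\label{c:hex}
\end{claim}

Proof. A face of $K(\Omega)$ corresponds to a triangle $uu'u''$ of the class lattice with $u,u'\in U(\Omega)$, where $u''$ is replaced by a port if it is not in $U(\Omega)$. Let $x$ be its centre, which is a hexagon of $G$.

Each of the three edges of $T$ at $x$ other than $xu,xu',xu''$ is opposite to $u$ or $u'$ in a triangle of $T$. So these three edges are in $M^*$, and the hexagon alternates. The edges of $G$ dual to $xu$ and $xu'$ lie on the faces $u$ and $u'$. The edge dual to $xu''$ lies on the face $u''$ if $u''$ is solitary, and on the cycle of the wall otherwise.

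Two such hexagons with a common vertex share the edge of $M$ at that vertex. So both meet the two distinct cycles of $F$ through the ends of this edge. At least one of these cycles bounds a solitary face, and it determines the region. \ep

\medskip
We call these the \emph{hexagons of $\Omega$}. To \emph{switch} one is to exchange its three edges in the 2-factor for its other three edges. If the three edges lie on different cycles, switching merges them into one.

\begin{claim}
Let $K'$ be obtained from $K(\Omega)$ by identifying some ports (possibly none) to one vertex. If $K'$ has $2k+1$ vertices and $\Omega$ contains $t$ singular vertices of degree 3, then $K'$ has at least $2^{k-t}$ spanning hypertrees.
\label{c:trees}
\end{claim}

Proof. We first find the 3-cycles of $K(\Omega)$ that do not bound faces. Consider one through a port. Its other vertices $u,u'$ are adjacent boundary vertices, say of an up-set $W$. Then $u-(1,1)$ and $u'-(1,1)$ are not in $W$, so $u'-u\ne\pm(1,1)$. By symmetry let $u'=u+(1,0)$. The common neighbour $u'-(1,1)$ of $u$ and $u'$ is not in $W$. Hence $uu'$ is a boundary edge, and the 3-cycle bounds a face.

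Any other 3-cycle lies in a Euclidean disc or in a cone around a singular vertex. It bounds a face unless it consists of the three neighbours of a singular vertex $v$ of degree 3.

For each such $v$, contract one face $vpq$ to a vertex, discarding the faces that become degenerate. The neighbours of the new vertex are the third neighbour of $v$ and five consecutive vertices of the second ring around $v$. They form a chordless 6-cycle. So we obtain a simplicial triangulation in which all 3-cycles bound faces.

Declare the ports, the singular vertices and the contracted vertices to be heavy. They are far apart, and all other vertices have degree at most 6. After the identification of ports there are $2(k-t)+1$ vertices, and every pair lies in an even number of triples. Lemmas \ref{l:exist} and \ref{l:count} give $2^{k-t}$ spanning hypertrees. Each of them extends to one of $K'$ by adding the $t$ contracted faces. \ep

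\medskip
(Merging.) Let $c$ be the number of cycles of $F$; it is not changed by shifting corners. Order the regions as $\Omega_1,\dots,\Omega_s$ so that each, except the first, shares a wall with an earlier one. A port of $K(\Omega_i)$ is \emph{old} if its wall is shared with an earlier region. Let $K_i$ be $K(\Omega_i)$ with all its old ports identified, and let $N_i$ be its number of vertices. Counting every cycle of $F$ where it first appears, we get
\begin{equation}
\sum_{i=1}^s(N_i-1)=c-1.
\label{eq:sum}
\end{equation}

Suppose first that $c$ is odd. Then an even number of the $N_i$ are even. Since $\mathcal R$ is connected, it has a set of edges with odd degree exactly at the corresponding regions. Shift one corner on each of these walls. By Claim \ref{c:shift}, all the $N_i$ are now odd.

Choose a spanning hypertree in every $K_i$. By Claim \ref{c:hex}, the corresponding hexagons are pairwise disjoint. Switch them, region by region. By induction, after the $i$-th stage all cycles represented in $K(\Omega_1),\dots,K(\Omega_i)$ have been merged into one, and the others are untouched. At the end we have a Hamilton cycle. Its symmetric difference with $F$ determines the switched hexagons, so different choices give different cycles.

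We now count them. The discs of radius $d/4$ around the singular vertices are disjoint, and such a disc has area $\pi d^2\deg(v)/96$. So the degrees of the singular vertices sum to $O(n/d^2)$. The number of vertices of $G$ near the walls is $O(n/d)$. Every other vertex of $G$ lies on a solitary face. Hence $c\ge n/6-O(n/d)$. By Claim \ref{c:trees} and (\ref{eq:sum}), the number of Hamilton cycles obtained is at least
\begin{equation}
2^{(c-1)/2-O(n/d^2)}\ge2^{n/12-O(n/d)}.
\label{eq:final}
\end{equation}

It remains to choose $\xi$ and to deal with the parity of $c$.

\medskip
CASE 1: A set $Y$ satisfying (\ref{eq:grin}) is given. Let $\xi$ be the coboundary of $Y$. By (\ref{eq:grin}), $Y$ contains an even number of odd faces, so (\ref{eq:xi}) holds. By Claim \ref{c:walls}(iv), $\mathcal R$ is bipartite, and we can name its parts so that the singular vertices in the regions of the first part are exactly those of $Y$.

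In the regions of the first part, colour the distinguished class black and the other two classes white. In the other regions do the opposite. Near a wall, the classes $\alpha$ and $\gamma$ receive opposite colours that do not depend on the side, and each vertex of class $\beta$ is coloured according to its side. The monochromatic edges of $T$ are exactly those of $M^*$. So $F$ separates black from white, and the black non-hexagonal faces are those of $Y$.

Lemma \ref{l:grin} and (\ref{eq:grin}) show that $c$ is odd, and (\ref{eq:final}) applies. Switching a hexagon only changes its own colour, so the Hamilton cycles obtained have the required sides. This proves Theorem \ref{th:sides}.

On the sphere a suitable $Y$ always exists. If $n\equiv2\pmod4$, take $Y=\emptyset$. If $n\equiv0\pmod4$, take one quadrangle, two triangles or two pentagons. One of these is available because $\sum_f(6-|f|)=12$. This proves Theorem \ref{th:main} for the sphere.

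\medskip
CASE 2: The genus is positive. We choose a cocycle $\xi$ which satisfies (\ref{eq:xi}) and is not a coboundary. If there is a singular vertex $p$ of odd degree, take any cocycle that is not a coboundary, and add the coboundary of $\{p\}$ if necessary. If there is none, then $J$ is a cycle modulo 2. As $H^1(\Sigma;\Z/2)$ has dimension at least 2, some non-zero class vanishes on $J$.

Some closed walk in $\mathcal D$ now crosses the walls an odd number of times, so $\mathcal R$ is not bipartite. If $c$ is odd we are done, so let $c$ be even. Order the regions so that $\Omega_1,\dots,\Omega_j$ is a shortest odd cycle of $\mathcal R$. This cycle is induced. Hence each of $\Omega_2,\dots,\Omega_{j-1}$ has one old port, and $\Omega_j$ has two, say $p$ and $p'$.

This time we do not identify $p$ and $p'$ in $K_j$. The sum in (\ref{eq:sum}) becomes $c$, so we can again make all the $N_i$ odd and choose spanning hypertrees. We only have to check that the $j$-th stage still produces a single cycle.

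Each region directs the cycles represented in it: solitary faces are kept on the right, and along a wall the region is kept on the left. The three $F$-edges of any hexagon of the region then have that hexagon on their left. Switching such a hexagon merges three directed cycles into a directed cycle, preserving the directions of the remaining edges. The two regions at a wall direct its cycle in opposite ways.

So the cycle $C'$ obtained after stage $j-1$ can be directed to agree with $\Omega_i$ for odd $i<j$, and to disagree with $\Omega_i$ for even $i<j$. Since $j$ is odd, it agrees with $\Omega_j$ along the wall of one of $p,p'$ and disagrees along the other.

Let $h$ be a triple on the path from $p$ to $p'$ in the hypertree of $K_j$. The other triples form a hyperforest even when $p$ and $p'$ are identified, so we switch them first. This leaves two cycles meeting the hexagon $h=v_1\dots v_6$. One of them contains a single edge of $h$, say $v_5v_6$. The other comes from $C'$ and contains the edges $v_1v_2$ and $v_3v_4$.

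These two edges belong to the parts of the hypertree attached to $p$ and to $p'$. So the cycle traverses them in opposite senses around $h$, say from $v_1$ to $v_2$ and from $v_4$ to $v_3$. After deleting the three edges, we are left with paths from $v_2$ to $v_4$, from $v_5$ to $v_6$, and from $v_1$ to $v_3$. The edges $v_4v_5$, $v_6v_1$ and $v_3v_2$ join them into a single cycle.

The later stages and the estimate (\ref{eq:final}) are unchanged. This completes the proof of Theorem \ref{th:main}. \ep

\section{Concluding remarks}

Lemma \ref{l:count} also gives a short proof of Theorem \ref{th:km}, for the leapfrog of any cyclically 4-edge-connected cubic plane graph on $4k-2$ vertices. By \cite{PS}, such a graph has a stable set whose complement induces a tree. This set is a spanning hypertree of the dual triangulation, so there are at least $2^k$ spanning hypertrees. Each yields its own Hamilton cycle of the leapfrog.

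It is not enough in Theorem \ref{th:main} that the non-hexagonal faces be rare. Replacing one vertex by a copy of Tutte's graph with a vertex deleted destroys all Hamilton cycles, and it affects a bounded number of faces. On the other hand, our value of $d_0$ is enormous, and it would be interesting to know the smallest one.

The theorem does not apply to fullerene graphs with pentagons close to each other, so it does not by itself answer the question of \cite{KM} about all fullerenes. Nor have we treated non-orientable surfaces.

Now that bipartite 3-connected cubic planar graphs are known to be hamiltonian, one can ask for the analogous count. Even prisms have only linearly many Hamilton cycles. Is the number exponential whenever the face sizes are bounded?

\end{document}
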